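\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\NP}{\textsf{NP}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{\Large 3-Coloring Circle Graphs by a Low-Rank Sweep}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{circle graph} records which pairs in a set of chords of a circle cross.
Ajaykrishnan, Ganian, Lokshtanov and Surianarayanan [SOSA 2026] solved \textsc{List $3$-Coloring} on $n$-vertex circle graphs in time $n^{O(\log n)}$, and Lewandowski [2026] improved this to polynomial time.
We give a short proof of both results that does not search for a decomposition of the circle.
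The naive left-to-right dynamic program has exponentially large tables, but one inequality shows that they have polynomial rank, so Gaussian elimination keeps them small.
The algorithm also counts the colorings in polynomial time.
\end{abstract}

\section{Introduction}

The vertices of a \emph{circle graph} are chords of a circle, and its edges are the pairs of chords that cross.
Coloring these graphs is closely tied to graph drawing.
A \emph{$q$-page book embedding} of a graph with a given vertex order assigns one of $q$ pages to each edge so that edges with alternating endpoints get different pages, and this is the same as a proper $q$-coloring of an associated circle graph~\cite{BRS24}.

Two colors are easy, and four are \NP-hard~\cite{Unger88}.
For three colors, Unger~\cite{Unger92} announced a polynomial-time algorithm, which Bachmann, Rutter and Stumpf~\cite{BRS24} later showed to be flawed.
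Ajaykrishnan, Ganian, Lokshtanov and Surianarayanan~\cite{AGLS26} then proved that even the list version can be solved in time $n^{O(\log n)}$.
Very recently, Lewandowski~\cite{Lew26} gave a polynomial-time algorithm.

In this article we give a simpler proof of the theorem of~\cite{AGLS26}.
With no extra work it yields Lewandowski's theorem too, and it computes the number of colorings.
We know of no earlier polynomial-time algorithm for the counting problem.

\subparagraph{Related Work.}
Both earlier proofs rest on the following fact~\cite[Observation~3.5]{AGLS26}: if two families of chords cross completely, then a proper $3$-coloring is constant on one of them.
Both use it to show that every coloring comes with a favorable recursive decomposition of the circle, and both algorithms search for the coloring and the decomposition together.
In~\cite{AGLS26} this takes two nested recursions. After an initial branching step, the inner one repeatedly halves two opposite arcs until it reaches a balanced cut, and the outer one solves the two sides of the cut.
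The proof in~\cite{Lew26} defines good intervals by means of dyadic blocks, proves that every coloring has a merge tree of good intervals, bounds the number of boundary colorings of a good interval, and finds a tree by dynamic programming with an exchange argument.
In a different direction, Rz\k{a}\.zewski~\cite{Rza26} obtained time $n^{O(\log^5 n)}$ for every graph class with polynomially many minimal separators.

From~\cite{AGLS26} we take the fact above and the idea of applying it to the two halves of an interval.
We need no branching, balanced cuts or merge trees: our algorithm reads the endpoints in order, and the fact is used only to bound its running time.
The price is one paragraph of standard linear algebra (Lemma~\ref{lem:compress}).
That lemma is a version of Sch\"utzenberger's minimization of weighted automata~\cite{Sch61}; see also~\cite{Nisan91,Ose11}.
Updating and recompressing a product of matrices is the method by which Vidal~\cite{Vidal03} simulates slightly entangled quantum computations, and matrix rank is an established tool for shrinking dynamic programming tables~\cite{BCKN15,JN19}.
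Our contribution is the rank bound that makes this method work for circle graphs.

\subparagraph{Proof Overview.}
Cut the circle open and sweep from left to right.
For each coloring of the chords that have started but not yet ended, record in how many ways it extends to the chords that have ended.
We store this table as a product of matrices.
Their dimensions are governed by the ranks of certain transfer matrices $M_I$, one for each interval $I$ of the line.
If $I$ is split into intervals $J$ and $K$, then the fact above gives
\[
  \rank M_I\;\le\; 3\rank M_J+3\rank M_K .
\]
Splitting in the middle, we see that all these ranks are at most $6^{\lceil\log_2 2n\rceil}$, a polynomial in $n$.

\section{Preliminaries}

We number the endpoints of the chords $1,\dots,2n$ along the circle and call these numbers \emph{positions}.
A \emph{chord diagram} is thus a partition of the positions into $n$ \emph{chords} $(a,a')$ with $a<a'$.
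Such a chord \emph{starts} at $a$ and \emph{ends} at $a'$.
A \emph{crossing} is a pair of chords $(a,a')$, $(b,b')$ with $a<b<a'<b'$.
Given an $n$-vertex circle graph, a chord diagram representing it can be computed in time $O(n^2)$~\cite{Spinrad94}.
We write $[3]=\{1,2,3\}$.

\begin{center}
\fbox{\begin{minipage}{0.8\textwidth}
\textsc{Circle Graph List $3$-Coloring}\\
\textbf{Input:} A chord diagram with $n$ chords, and a list $S(e)\subseteq[3]$ for each chord $e$.\\
\textbf{Question:} Is there a \emph{valid coloring}, that is, a choice of a color from each list such that the two chords of every crossing get different colors?
\end{minipage}}
\end{center}

We assume that $n\ge1$ and that no list is empty, since otherwise the answer is immediate.
All counts below are regarded as elements of a field $\F$, and all ranks are taken over $\F$.

\paragraph{Intervals and Their Colorings.}
Let $I$ be an \emph{interval}, that is, a nonempty set of consecutive positions.
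A chord with an endpoint in $I$ \emph{enters} $I$ if it starts before $I$, \emph{leaves} $I$ if it ends after $I$, and is \emph{inner} to $I$ otherwise.
A crossing $a<b<a'<b'$ \emph{lies in} $I$ if its two middle positions $b$ and $a'$ belong to $I$.
An \emph{$I$-coloring} assigns a color from $[3]$ to each chord with an endpoint in $I$, so that
\begin{itemize}
  \item every chord inner to $I$ gets a color from its list, and
  \item the two chords of every crossing that lies in $I$ get different colors.
\end{itemize}
In particular, two chords that both leave $I$ may have the same color even if they cross.
The $[1,2n]$-colorings are exactly the valid colorings.

\section{The Algorithm}

\begin{theorem}\label{thm:main}
\textsc{Circle Graph List $3$-Coloring} can be solved deterministically in time $n^{O(1)}$, and in particular in time $n^{O(\log n)}$.
In polynomial time one can also count the valid colorings, and find one if there is any.
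\end{theorem}

We first describe the tables that the algorithm computes, and then how it stores them.

\paragraph{Tables.}
For a position $t$, let $e_1,\dots,e_k$ be the chords that leave $[1,t]$, in the order in which they start.
For a word $w\in[3]^k$, let $f_t(w)$ be the number of $[1,t]$-colorings that give each $e_j$ the color $w_j$.
Let $f_0$ map the empty word to $1$.
The value of $f_{2n}$ on the empty word is the number of valid colorings.

If a chord starts at $t$, then passing from $t-1$ to $t$ adds no constraint, so for every color $c$,
\begin{equation}\label{eq:start}
  f_t(wc)=f_{t-1}(w).
\end{equation}
Otherwise a chord $e$ ends at $t$, say the $i$-th of those that leave $[1,t-1]$.
Then $e$ becomes inner, and the new crossings are those between $e$ and the leaving chords that started after it.
So for words $u,v$ with $|u|=i-1$,
\begin{equation}\label{eq:end}
  f_t(uv)=\sum_{\substack{c\in S(e)\\ c\text{ does not occur in }v}} f_{t-1}(ucv).
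\end{equation}

\paragraph{Product Forms.}
A \emph{product form} of a function $f\colon[3]^k\to\F$ is an expression
\[
  f(w)=\lambda\,P_1(w_1)\cdots P_k(w_k)\,\rho ,
\]
where $\lambda$ is a row vector of length $d_0$, each $P_j(c)$ is a $d_{j-1}\times d_j$ matrix, and $\rho$ is a column vector of length $d_k$.
(We allow $d_j=0$, in which case $f$ is zero.)
Its \emph{width} is $\max_j d_j$.
For $0\le i\le k$, the $i$-th \emph{split matrix} of $f$ has a row for each $u\in[3]^i$, a column for each $v\in[3]^{k-i}$, and entries $f(uv)$.

\begin{lemma}\label{lem:rank}
Every split matrix of every table $f_t$ has rank at most $D:=6^{\lceil\log_2 2n\rceil}$.
\end{lemma}

\begin{lemma}\label{lem:compress}
Suppose that all split matrices of $f\colon[3]^k\to\F$ have rank at most $D$.
Then a product form of $f$ of width at most $3D$ can be turned into one of width at most $D$ using $O((k+1)^2D^3)$ field operations.
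\end{lemma}

The lemmas are proved in Subsections~\ref{sub:rank} and~\ref{sub:compress}. We first deduce the theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The following algorithm counts the valid colorings in $\F$.

\medskip
\noindent\textsf{Sweep:}
\begin{enumerate}
  \item Begin with the product form of $f_0$ given by $\lambda=\rho=(1)$.
  \item For $t=1,\dots,2n$:
  \begin{enumerate}
    \item If a chord starts at $t$, insert before $\rho$ a factor that is the identity matrix for every color.
    \item If the $i$-th leaving chord $e$ ends at $t$, make one copy of the product form for each $c\in S(e)$.
    In this copy, set $P_j(c):=0$ for all $j>i$, and replace the $i$-th factor by the constant matrix $P_i(c)$, multiplying it into the factor on its left.
    Add the copies by concatenating their vectors and arranging their matrices block-diagonally.
    \item Compress the result using Lemma~\ref{lem:compress}.
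  \end{enumerate}
  \item Return $\lambda\rho$.
\end{enumerate}

\paragraph{Correctness.}
Steps 2(a) and 2(b) carry out \eqref{eq:start} and \eqref{eq:end}, and step 2(c) does not change the function.
So after round $t$ we have a product form of $f_t$, and the output is the number of valid colorings as an element of $\F$.

We run \textsf{Sweep} with $\F=\F_p$ for each of the first $2n$ primes $p$.
Their product is at least $4^n$ and there are at most $3^n$ colorings, so the Chinese remainder theorem gives the exact count.
If it is positive, we find a coloring by shrinking the lists one by one to single colors, each time choosing a color that keeps the count positive.
This takes at most $3n$ further counts.

\paragraph{Running Time.}
Steps 2(a) and 2(b) at most triple the width, and by Lemmas~\ref{lem:rank} and~\ref{lem:compress}, step 2(c) brings it back to at most $D=O(n^{2.6})$.
With $2n$ rounds for each of $2n$ primes, one count uses $O(n^4D^3)$ field operations on numbers of $O(\log n)$ bits, and so takes time $O(n^{12})$.
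\end{proof}

\subsection{Bounding the Rank (Proof of Lemma~\ref{lem:rank})}\label{sub:rank}

The \emph{transfer matrix} $M_I$ of an interval $I$ has a row for each assignment $u$ of colors to the chords that enter $I$, and a column for each assignment $v$ of colors to the chords that leave $I$.
The entry $M_I[u,v]$ is the number of $I$-colorings that extend both $u$ and $v$.

Suppose that $I$ is split into a left interval $J$ and a right interval $K$.
Let $A$ be the set of chords that enter $I$ and end in $K$, and let $B$ be the set of chords that start in $J$ and leave $I$; see Figure~\ref{fig:split}.
The chords entering $I$ are those of $A$ together with those entering $J$.
The chords leaving $I$ are those of $B$ together with those leaving $K$.

\begin{figure}[htbp]
\centering
\begin{tikzpicture}
  \draw (0,0)--(10,0);
  \draw[line width=2.5pt] (2.6,0)--(4.93,0) node[midway,below]{$J$};
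  \draw[line width=2.5pt] (5.07,0)--(7.4,0) node[midway,below]{$K$};
  \draw[thick] (0.7,0) to[bend left=55] (6.7,0);
  \draw[thick] (1.6,0) to[bend left=55] (5.8,0);
  \draw[thick,dashed] (3.3,0) to[bend left=55] (9.3,0);
  \draw[thick,dashed] (4.2,0) to[bend left=55] (8.4,0);
  \node at (1.2,1.1) {$A$};
  \node at (8.8,1.1) {$B$};
\end{tikzpicture}
\caption{Each chord of $A$ crosses each chord of $B$, and these crossings lie in $I=J\cup K$.}
\label{fig:split}
\end{figure}

\begin{observation}\label{obs:span}
\leavevmode
\begin{enumerate}
  \item[(a)] For each row $u$ of $M_I$ and each $\beta\colon B\to[3]$, the vector $v\mapsto M_I[u,\beta\cup v]$ is in the row space of $M_K$.
  \item[(b)] For each column $v$ of $M_I$ and each $\alpha\colon A\to[3]$, the vector $u\mapsto M_I[\alpha\cup u,v]$ is in the column space of $M_J$.
\end{enumerate}
\end{observation}

\begin{proof}
For (a), group the $I$-colorings that extend $u$ and $\beta$ by their restriction $g$ to the chords that start before $K$.
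The remaining chords start in $K$.
Such a chord is inner to $I$ exactly when it is inner to $K$, and a crossing that involves it lies in $I$ exactly when it lies in $K$.
Hence the members of a nonempty group correspond bijectively to the $K$-colorings that agree with $g$ on the chords entering $K$.
Each group therefore contributes a row of $M_K$, and our vector is the sum of these rows.
Part (b) is part (a) for the reversed line, since reversal transposes the transfer matrices.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rank}]
Let $I,J,K,A,B$ be as above.
Every chord of $A$ forms a crossing in $I$ with every chord of $B$, so an $I$-coloring uses disjoint sets of colors on $A$ and on $B$.
As there are three colors, it uses at most one color on one of the two.
Thus every nonzero entry of $M_I$ is in a row that is constant on $A$ or in a column that is constant on $B$.

For each color $c$, the rows that give all of $A$ the color $c$ form a submatrix of rank at most $\rank M_J$, by Observation~\ref{obs:span}(b).
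Likewise, by part (a), the columns that give all of $B$ the color $c$ form a submatrix of rank at most $\rank M_K$.
Deleting these three sets of rows and three sets of columns leaves no nonzero entry, and hence
\begin{equation}\label{eq:key}
  \rank M_I\le 3\rank M_J+3\rank M_K .
\end{equation}
If $|I|=1$, then $M_I$ has a single row or a single column.
Splitting longer intervals in the middle, we get by induction that $\rank M_I\le 6^h$ whenever $|I|\le2^h$.
So every transfer matrix has rank at most $D$.

Now consider the $i$-th split matrix of $f_t$, and let $e_1,\dots,e_k$ be the chords that leave $I=[1,t]$.
If $i\in\{0,k\}$, this matrix has a single row or column.
Otherwise, split $I$ into $J$ and $K$ just after the start of $e_i$, so that $B=\{e_1,\dots,e_i\}$.
The table $f_t$ is the only row of $M_I$.
So Observation~\ref{obs:span}(a) says that every row of the split matrix is in the row space of $M_K$, which has dimension at most $D$.
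\end{proof}

\subsection{Compressing a Product Form (Proof of Lemma~\ref{lem:compress})}\label{sub:compress}

This step is classical and does not involve chords.

\begin{proof}[Proof of Lemma~\ref{lem:compress}]
For $i=0,\dots,k$ in turn, we reduce $d_i$ to at most $D$ without changing $f$ or any other dimension.
For $u\in[3]^i$ and $v\in[3]^{k-i}$ we have $f(uv)=x_uy_v$, where
\[
  x_u=\lambda P_1(u_1)\cdots P_i(u_i)
  \qquad\text{and}\qquad
  y_v=P_{i+1}(v_1)\cdots P_k(v_{k-i})\rho .
\]
Let the rows of a matrix $X$ be a maximal linearly independent set of vectors $x_u$.
We find them one factor at a time: starting from $\lambda$, multiply each vector kept so far by each of the next three matrices, and keep a maximal independent subset of the results.
In the same way, find a matrix $Y$ whose columns are a maximal independent set of vectors $y_v$.

The product $XY$ is a submatrix of the $i$-th split matrix, so its rank $r$ is at most $D$.
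Write $XY=X'Y'$, where $X'$ has $r$ columns and $Y'$ has $r$ rows.
Since $X$ has independent rows and $Y$ has independent columns, we can solve $XQ=X'$ and $RY=Y'$ for $Q$ and $R$.
Then $XQRY=XY$, and by linearity $x_uQRy_v=x_uy_v$ for all $u$ and $v$.
So we may insert $QR$ at this point of the product form, and multiply $Q$ into the factor on its left and $R$ into the factor on its right.
Now $d_i=r$.

For each $i$ we used $O(k+1)$ matrix products and Gaussian eliminations, each taking $O(D^3)$ field operations.
\end{proof}

\section{Concluding Remarks}

We have shown that the naive dynamic program for list $3$-coloring circle graphs runs in polynomial time once its tables are stored as matrix products.
Through the correspondence recalled in the introduction, it also finds and counts the $3$-page book embeddings of a graph with a given vertex order.

The recurrences \eqref{eq:start} and \eqref{eq:end} are correct for any number of colors.
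Having only three is essential just for \eqref{eq:key}: with four colors, $A$ and $B$ can use two each.
We have not tried to optimize the exponent.
The compression step adapts to the actual ranks, so any improvement of Lemma~\ref{lem:rank} would give a better time bound for the same algorithm.
It would be interesting to know how large these ranks can really be.

\end{document}
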